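\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\pgr}{p_{\mathrm{unif}}}
\newcommand{\cv}{\xrightarrow[n\to\infty]{}}

\title{A short proof of the large deviation Local Limit Theorem\\ of Kortchemski \& Marzouk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
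\maketitle

\begin{abstract}
Kortchemski \& Marzouk obtained a Gaussian local estimate for the position at time $n$ of a nondecreasing integer-valued random walk, around a value which is of order $n$, much smaller, or much larger. We prove their theorem by one short argument, common to the three regimes. Cram\'er's doubling inequality reduces the problem to a crude bound on a characteristic function at high frequencies, and dominated convergence does the rest. No earlier local limit theorem is used, and the assumption of $\Delta$-analyticity is weakened to a growth bound inside the disc of convergence. As an application, we deduce their scaling limit for uniform biconditioned bipartite maps directly from Marzouk's theorem on maps with prescribed degrees.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main theorem of Kortchemski \& Marzouk~\cite[Theorem~1.1]{KM}, a local limit theorem for random walks in large deviation regimes. We begin with the statement and the idea of the proof, and then turn to the application to random maps which motivated it.

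\subsection{Local limit theorems for random walks}

Let $\xi$ take its values in $\Z_{\ge0}$ and be \emph{aperiodic}: its support is not contained in $j+h\Z$ for any integers $j$ and $h\ge2$. Let $S_n=\xi_1+\dots+\xi_n$ be a sum of independent copies of $\xi$. Put $p_k=\P(\xi=k)$ and $i_\xi=\min\{k:p_k>0\}$, and let $\rho\in[1,\infty]$ be the radius of convergence of $G(z)=\sum_k p_kz^k$. We fix integers $x_n\to\infty$ and study the law of $S_n$ around $x_n$.

The standard first step is an exponential tilt. For $0<b<\rho$, define $\xi^{(b)}$ by $\P(\xi^{(b)}=k)=p_kb^k/G(b)$. The corresponding walk $S^{(b)}$ satisfies
\begin{equation}\label{eq:tilt}
\P\big(S^{(b)}_n=j\big)=\frac{b^j}{G(b)^n}\,\P(S_n=j).
\end{equation}
The mean of $\xi^{(b)}$ is $\Psi(b)=bG'(b)/G(b)$. Since $b\Psi'(b)=\Var(\xi^{(b)})>0$, the function $\Psi$ is an increasing homeomorphism from $(0,\rho)$ onto $(i_\xi,\Psi(\rho-))$. In each case below, $x_n/n$ lies in this interval for $n$ large, and we set $b_n=\Psi^{-1}(x_n/n)$.

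\begin{thm}\label{thm:LLT}
We have
\begin{equation}\label{eq:LLT}
\sup_{k\ge-x_n}\left|v_n\,\frac{b_n^{x_n+k}}{G(b_n)^n}\,\P(S_n=x_n+k)-\frac1{\sqrt{2\pi}}\exp\Big(-\frac{k^2}{2v_n^2}\Big)\right|\cv0
\end{equation}
in the following three cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Bulk:} $x_n/n$ has a limit in $(i_\xi,\Psi(\rho-))$, and $v_n^2=n\Var(\xi^{(b_n)})$.
\item \emph{Small endpoint:} $x_n/n\to0$, $p_0>0$, $p_1>0$, and $v_n^2=x_n$.
\item \emph{Large endpoint:} $x_n/n\to\infty$, $\rho<\infty$, there are $c,C,\alpha>0$ such that
\begin{equation}\label{eq:growth}
G(s)\sim c(\rho-s)^{-\alpha}\ \text{ as } s\uparrow\rho,
\qquad
|G(z)|\le C|\rho-z|^{-\alpha}\ \text{ for } |z|<\rho,
\end{equation}
and $v_n^2=x_n^2/(\alpha n)$.
\end{enumerate}
\end{thm}

Cases (i) and (ii) are those of~\cite[Theorem~1.1]{KM}. In case (iii), it is assumed there that $G(\rho-z)\sim cz^{-\alpha}$ as $z\to0$ with $\mathrm{Re}(z)>0$, and that $G$ is $\Delta$-analytic in the sense of~\cite[Chapter~VI]{FS09}, that is, analytic on $\{z:|z|<R,\ z\ne\rho,\ |\arg(z-\rho)|>\theta\}$ for some $R>\rho$ and $\theta\in(0,\pi/2)$. These assumptions imply~\eqref{eq:growth}. Indeed, the first one bounds $|\rho-z|^\alpha|G(z)|$ on the part of the open disc close to $\rho$. The second one extends $G$ continuously to the closed disc minus $\rho$, so that compactness gives a bound on the remaining part. Theorem~\ref{thm:LLT} thus contains the original statement.

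In~\cite{KM} each regime has its own argument. The first is quoted from Borovkov \& Borovkov~\cite[Theorem~6.1.5]{BB08}, and the second is deduced from the local limit theorem of Davis \& McDonald~\cite{DM95}. For the third, the moments are obtained by singular differentiation, the characteristic function is estimated on three ranges of frequencies, and the inversion formula is cut into five integrals. The middle range is the delicate one: the bound there is raised to the power $n$, so its multiplicative constant must be kept close to $1$.

Our starting point is that neither the low nor the middle frequencies need an estimate of their own. For every characteristic function $\phi$, the ratio $(1-|\phi(t)|^2)/t^2$ can only increase when $t$ is halved, so a bound at high frequencies propagates all the way down to $0$. At high frequencies there is room to spare, and the required bound takes a few lines in each regime. In particular, the value of $C$ in~\eqref{eq:growth} does not matter.

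The tools are classical. The doubling argument is Cram\'er's, see Petrov~\cite[Chapter~I, Theorem~1]{Pet75}. Fortune, Peligrad \& Sang~\cite[Lemma~5.1]{FPS20} use it to dominate characteristic functions in a local limit theorem for linear random fields. Gamma limits of tilted laws, which give us the moments in case (iii), are familiar in the theory of saddlepoint approximations: see Daniels~\cite{Dan54}, Jensen~\cite{Jen88} and, for assumptions bearing on the generating function only, Butler \& Wood~\cite{BW19}. The coefficients of $G^n$ in the first two regimes are also studied by Gardy~\cite{Gar95} and by Fern\'andez \& Maci\'a~\cite{FM22}; the latter treat $x_n/n\to\infty$ under a uniform Gaussianity assumption. Close in spirit to this note, Wang et al.~\cite[Proposition~9.2]{W26} prove a uniform local limit theorem for a family of laws related to Weil--Petersson volumes, by dominating the characteristic function separately in three ranges of the parameter. Our contribution is the reduction of all of Theorem~\ref{thm:LLT} to moment estimates and the single condition~\eqref{eq:H} below.

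\subsection{Application to biconditioned random planar maps}

Let $M_{n,K_n}$ be uniformly distributed on the rooted bipartite planar maps with $n-1$ edges and $K_n+1$ vertices. Its vertex set $V(M_{n,K_n})$ carries the graph distance $\dgr$ and the uniform probability measure $\pgr$. For $0<x<1$, put
\[
S(x)=\frac{(1-x)\big(3+x+\sqrt{(1-x)(9-x)}\big)}{12x}.
\]

\begin{thm}[{\cite[Theorem~1.2]{KM}}]\label{thm:maps}
If $K_n\to\infty$ and $n-K_n\to\infty$, then
\[
\Big(V(M_{n,K_n}),\ \Big(\frac{9\,S(K_n/n)}{4n}\Big)^{1/4}\dgr,\ \pgr\Big)
\]
converges in distribution to the Brownian map in the Gromov--Hausdorff--Prokhorov topology.
\end{thm}

As in~\cite{KM}, the geometric input is a theorem of Marzouk~\cite{Mar22} on maps with prescribed face degrees, which we do not simplify. We only shorten the passage from Theorem~\ref{thm:LLT} to its hypothesis: one second moment computation suffices, without any invariance principle for bridges or \L ukasiewicz paths.

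\subsection{Plan of the paper}

Sec.~\ref{sec:LLT} contains the whole proof of Theorem~\ref{thm:LLT}, and Sec.~\ref{sec:maps} derives Theorem~\ref{thm:maps}. We do not revisit the further results of~\cite{KM} on stable regimes and on the convergence of paths.

\section{Local Limit Theorems}\label{sec:LLT}

Write $X_n=\xi^{(b_n)}$, so that $\E[X_n]=x_n/n$, and set
\[
\sigma_n^2=\Var(X_n),\qquad \phi_n(t)=\E[\e^{itX_n}]=\frac{G(b_n\e^{it})}{G(b_n)}.
\]
We shall use two conditions. The first one concerns moments:
\begin{equation}\label{eq:M}\tag{M}
v_n\to\infty,\qquad v_n^2\sim n\sigma_n^2,\qquad n\E[X_n^4]=o(v_n^4).
\end{equation}
The second one concerns high frequencies: there exist $a,A>0$ such that, for $n$ large,
\begin{equation}\label{eq:H}\tag{H}
|\phi_n(t)|^2\le(1+\sigma_n^2t^2)^{-a}\qquad\text{whenever}\quad\min\{A/\sigma_n,\pi/2\}\le t\le\pi.
\end{equation}
When $(\sigma_n)$ is bounded, we may take $A$ so large that this range is simply $[\pi/2,\pi]$. We first show that these two conditions imply~\eqref{eq:LLT}, and then check them in each regime.

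\subsection{Reduction to high frequencies}

\begin{lem}\label{lem:doubling}
Under~\eqref{eq:H}, there exists $\kappa>0$ such that, for $n$ large,
\[
|\phi_n(t)|^2\le(1+\sigma_n^2t^2)^{-\kappa}\qquad\text{for all } t\in[-\pi,\pi].
\]
\end{lem}

\begin{proof}
Let $\kappa$ be the infimum of $(1-(1+s^2)^{-a})/s^2$ over $0<s\le2A$. This function is positive and continuous, and tends to $a$ at $0$, so $0<\kappa\le a$. By~\eqref{eq:H} and symmetry, we need only consider $0<t<T$, where $T=\min\{A/\sigma_n,\pi/2\}$.

If $X_n'$ is an independent copy of $X_n$, then
\begin{equation}\label{eq:sym}
h_n(t):=1-|\phi_n(t)|^2=\E\big[1-\cos(t(X_n-X_n'))\big].
\end{equation}
Since $1-\cos2x=2(1+\cos x)(1-\cos x)\le4(1-\cos x)$, we have $h_n(2t)\le4h_n(t)$ for every real $t$. Starting from $t\in(0,T)$, double it until it reaches a point $t'\in[T,2T)$. Then $t'\le\pi$ and $\sigma_nt'\le2A$, so~\eqref{eq:H} and the definition of $\kappa$ give
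\[
\frac{h_n(t)}{(\sigma_nt)^2}\ge\frac{h_n(t')}{(\sigma_nt')^2}\ge\kappa .
\]
Hence $|\phi_n(t)|^2\le1-\kappa\sigma_n^2t^2\le\exp(-\kappa\sigma_n^2t^2)\le(1+\sigma_n^2t^2)^{-\kappa}$.
\end{proof}

\begin{prop}\label{prop:criterion}
Conditions~\eqref{eq:M} and~\eqref{eq:H} imply~\eqref{eq:LLT}.
\end{prop}

\begin{proof}
Let $f_n$ be the characteristic function of $(S_n^{(b_n)}-x_n)/v_n$. By Fourier inversion, for every $k\in\Z$,
\[
v_n\P\big(S_n^{(b_n)}=x_n+k\big)-\frac{\e^{-k^2/(2v_n^2)}}{\sqrt{2\pi}}
=\frac1{2\pi}\int_\R\e^{-iku/v_n}\Big(f_n(u)\mathbf 1_{\{|u|\le\pi v_n\}}-\e^{-u^2/2}\Big)\dd u .
\]
In view of~\eqref{eq:tilt}, it suffices to show that the function in parentheses tends to $0$ in $L^1(\R)$. It tends to $0$ pointwise by~\eqref{eq:M} and Lyapunov's central limit theorem, since $\E[(X_n-\E X_n)^4]\le16\,\E[X_n^4]$. Next, Lemma~\ref{lem:doubling} and Bernoulli's inequality $(1+y)^r\ge1+ry$, valid for $y\ge0$ and $r\ge1$, give for $n$ large
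\begin{equation}\label{eq:dom}
|\phi_n(t)|^m\le\frac1{1+\kappa m\sigma_n^2t^2/2}\qquad\text{for } |t|\le\pi \text{ and } m\ge2/\kappa .
\end{equation}
Take $m=n$ and $t=u/v_n$. As $n\sigma_n^2\ge v_n^2/2$ for $n$ large, we get $|f_n(u)|\le(1+\kappa u^2/4)^{-1}$ for $|u|\le\pi v_n$. Dominated convergence concludes the proof.
\end{proof}

\subsection{The bulk regime}

\begin{proof}[Proof of Theorem~\ref{thm:LLT}(i)]
Here $b_n\to b\in(0,\rho)$, so the moments of $X_n$ converge to those of $\xi^{(b)}$, which has positive variance. This gives~\eqref{eq:M}. Moreover, $\phi_n$ converges uniformly to the characteristic function of $\xi^{(b)}$, whose modulus is less than $1$ on $[\pi/2,\pi]$ by aperiodicity. So there is $q<1$ such that $|\phi_n|^2\le q$ on this interval for $n$ large. Since $(\sigma_n)$ is bounded, \eqref{eq:H} holds with $a$ small enough.
\end{proof}

\subsection{The small endpoint regime}

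\begin{proof}[Proof of Theorem~\ref{thm:LLT}(ii)]
Here $b_n\to0$, so $\P(X_n=0)\to1$ and, for each fixed $j\ge1$,
\[
\E[X_n^j]=\frac{p_1b_n+O(b_n^2)}{G(b_n)}\sim\P(X_n=1).
\]
The case $j=1$ shows that all these quantities are equivalent to $x_n/n$. Thus $n\sigma_n^2\sim x_n$ and $n\E[X_n^4]\sim x_n=o(x_n^2)$, which gives~\eqref{eq:M}. For $t\in[\pi/2,\pi]$ we have $1-\cos t\ge1$. Keeping only the event $\{X_n,X_n'\}=\{0,1\}$ in~\eqref{eq:sym}, we get for $n$ large
\[
1-|\phi_n(t)|^2\ge2\,\P(X_n=0)\,\P(X_n=1)\ge\sigma_n^2\ge\sigma_n^2t^2/\pi^2 .
\]
Since $1-ay\le(1+y)^{-a}$ for $a,y\ge0$, and $\sigma_n\to0$, this is~\eqref{eq:H} with $a=1/\pi^2$.
\end{proof}

\subsection{The large endpoint regime}

We use a standard fact. If $\E[\e^{\lambda Z_n}]\to\E[\e^{\lambda Z}]<\infty$ for all $\lambda$ in a neighbourhood of $0$, then $Z_n\to Z$ in distribution~\cite{Cur42}, and all moments converge by uniform integrability.

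\begin{proof}[Proof of Theorem~\ref{thm:LLT}(iii)]
As $\log G$ is unbounded near $\rho<\infty$, so is its derivative. Hence $\Psi(\rho-)=\infty$, and $b_n=\rho\,\e^{-\varepsilon_n}$ with $0<\varepsilon_n\to0$. For $\lambda<1$, the first part of~\eqref{eq:growth} gives
\[
\E\big[\e^{\lambda\varepsilon_nX_n}\big]=\frac{G(\rho\,\e^{-(1-\lambda)\varepsilon_n})}{G(\rho\,\e^{-\varepsilon_n})}\cv(1-\lambda)^{-\alpha}.
\]
So the moments of $\varepsilon_nX_n$ converge to those of the Gamma law with parameter $\alpha$, whose mean and variance both equal $\alpha$:
\[
\varepsilon_nx_n/n\to\alpha,\qquad\varepsilon_n^2\sigma_n^2\to\alpha,\qquad\E[X_n^4]=O(\sigma_n^4).
\]
Therefore $\sigma_n\to\infty$ and $n\sigma_n^2\sim x_n^2/(\alpha n)$, and~\eqref{eq:M} follows.

For $0<t\le\pi$ we have
\[
|\rho-b_n\e^{it}|^2=(\rho-b_n)^2+4\rho b_n\sin^2(t/2)\ge(2b_nt/\pi)^2,
\]
while $G(b_n)\sim c(\rho\varepsilon_n)^{-\alpha}$ is of order $\sigma_n^\alpha$. By the second part of~\eqref{eq:growth}, there is thus a constant $C'$ such that $|\phi_n(t)|^2\le C'(\sigma_nt)^{-2\alpha}$ for $0<t\le\pi$ and $n$ large. Choose $A$ such that $C's^{-2\alpha}\le(1+s^2)^{-\alpha/2}$ for all $s\ge A$. Since $A/\sigma_n\le\pi/2$ for $n$ large, \eqref{eq:H} holds with $a=\alpha/2$.
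\end{proof}

Theorem~\ref{thm:LLT} is now proved.

\begin{rem}
With the exact normalisation $v_n^2=n\sigma_n^2$, the same lemma shows that the supremum in~\eqref{eq:LLT} is $O(\min\{n,x_n\}^{-1/2})$. Indeed, assume as we may that $\kappa\le1$, and put $\beta_n=\E|X_n-\E X_n|^3/\sigma_n^3\ge1$. For $|u|\le\pi v_n$, the numbers $\E[\e^{iu(X_n-\E X_n)/v_n}]$ and $\e^{-u^2/(2n)}$ have modulus at most $(1+u^2/n)^{-\kappa/2}$. By Taylor's formula they differ by at most $\beta_n|u|^3n^{-3/2}$. Comparing their $n$th powers and using Bernoulli's inequality, we get for $n$ large
\[
\big|f_n(u)-\e^{-u^2/2}\big|\le\frac{\beta_n}{\sqrt n}\,|u|^3\Big(1+\frac{u^2}n\Big)^{-\kappa n/4}\le\frac{\beta_n}{\sqrt n}\,\frac{|u|^3}{(1+\kappa u^2/12)^3}.
\]
The supremum is therefore $O(\beta_n/\sqrt n+1/v_n)$, and the moment estimates above give the claim in each regime.
\end{rem}

\section{Random planar maps}\label{sec:maps}

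We first prove a law of large numbers for the conditioned walk, and then apply it to the face degrees of $M_{n,K_n}$.

\subsection{The increments of the conditioned walk}

As in~\cite{KM}, the conditioning is removed by the usual absolute continuity argument on each half of the walk.

\begin{prop}\label{prop:LLN}
Put $Y_i=\xi_i(\xi_i+1)$ and $w_n=n\E[X_n(X_n+1)]$. In each case of Theorem~\ref{thm:LLT}, we have $w_n\to\infty$ and, in probability under $\P(\,\cdot\mid S_n=x_n)$,
\[
\frac1{w_n}\sum_{i=1}^nY_i\cv1\qquad\text{and}\qquad\frac1{w_n}\max_{1\le i\le n}Y_i\cv0 .
\]
\end{prop}

\begin{proof}
Tilting does not change the conditional law, so we may take the $\xi_i$ distributed as $X_n$. As $w_n\ge n\sigma_n^2$ and $Y_1^2\le4\xi_1^4$, condition~\eqref{eq:M} yields $w_n\to\infty$ and $n\E[Y_1^2]=o(w_n^2)$. Let $I$ be either $\{1,\dots,\lfloor n/2\rfloor\}$ or its complement in $\{1,\dots,n\}$. Without conditioning, Chebyshev's inequality and a union bound show that
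\begin{equation}\label{eq:half}
\frac1{w_n}\sum_{i\in I}Y_i\to\frac12\qquad\text{and}\qquad\frac1{w_n}\max_{i\in I}Y_i\to0
\end{equation}
in probability. The conditional law of $(\xi_i)_{i\in I}$ has a density with respect to the unconditional one which is at most
\[
\max_k\P\big(S^{(b_n)}_{n-|I|}=k\big)\Big/\,\P\big(S^{(b_n)}_n=x_n\big).
\]
The numerator is $O(1/v_n)$ by Fourier inversion and~\eqref{eq:dom}. The denominator is equivalent to $1/(\sqrt{2\pi}\,v_n)$ by Theorem~\ref{thm:LLT}. The density is thus uniformly bounded, so~\eqref{eq:half} also holds after conditioning. It remains to combine the two halves.
\end{proof}

\subsection{Scaling limits}

We need two published results. The first is Tutte's formula~\cite{Tut62}: the number of rooted planar maps with $m_j$ faces of degree $2j$ for each $j\ge1$, and no other face, is
\begin{equation}\label{eq:Tutte}
2\,\frac{E!}{V!}\prod_{j\ge1}\frac1{m_j!}\binom{2j-1}{j}^{m_j},
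\end{equation}
where $E=\sum_jjm_j$ and $V=E+2-\sum_jm_j$ are the numbers of edges and vertices. The second is the following.

\begin{thm}[Marzouk~\cite{Mar22}]\label{thm:Marzouk}
For each $N$, let $d_{N,1},\dots,d_{N,N}$ be positive integers and put $\Sigma_N=\sum_id_{N,i}(d_{N,i}-1)$. Let $M_N$ be uniform among the rooted planar maps whose root face has degree $2d_{N,1}$ and whose other faces have degrees $2d_{N,2},\dots,2d_{N,N}$ in some order. If $\max_id_{N,i}^2/\Sigma_N\to0$, then $(V(M_N),(9/(4\Sigma_N))^{1/4}\dgr,\pgr)$ converges in distribution to the Brownian map in the Gromov--Hausdorff--Prokhorov topology.
\end{thm}

This is the case $\varrho=0$ of Theorem~2 in the arXiv version of~\cite{Mar22}. The root face is left out of the sum there, which changes $\Sigma_N$ only by a factor $1+o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
By Euler's formula, $M_{n,K_n}$ has $N=n-K_n$ faces. List their half-degrees in uniform random order. By~\eqref{eq:Tutte}, a list $(d_1,\dots,d_N)$ with sum $n-1$ has probability proportional to $\prod_i\binom{2d_i-1}{d_i}$. The list is therefore distributed as $(\xi_i+1)_{i\le N}$ given $S_N=K_n-1$, for the step law already used in~\cite{KM}:
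\[
p_k=2\Big(\frac3{16}\Big)^{k+1}\binom{2k+1}{k},\qquad zG(z)=(1-3z/4)^{-1/2}-1 .
\]
All the $p_k$ are positive, and~\eqref{eq:growth} holds with $\rho=4/3$ and $\alpha=1/2$.

It suffices to show that every subsequence has a further one along which the claimed convergence holds. We may thus assume that $N$ is strictly increasing and that $(K_n-1)/N$ has a limit in $[0,\infty]$. One of the three regimes then applies to the walk with $N$ steps and endpoint $K_n-1$; our proofs are unchanged along a subsequence. Let $b=\Psi^{-1}((K_n-1)/N)$ and $w=N\E[\xi^{(b)}(\xi^{(b)}+1)]$. Since $d^2\le1+2d(d-1)$, Proposition~\ref{prop:LLN} gives
\[
\frac1w\sum_{i=1}^Nd_i(d_i-1)\to1\qquad\text{and}\qquad\frac1w\max_{i\le N}d_i^2\to0
\]
in probability. After placing the maps on one probability space and extracting again, these limits hold almost surely. Given the degree of its root face and the multiset of the other degrees, the map is uniform. Theorem~\ref{thm:Marzouk}, applied conditionally, yields the convergence to the Brownian map with the scaling factor $(9/(4w))^{1/4}$.

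It remains to compute $w$. Put $y=(1-3b/4)^{-1/2}$ and $\tau=(K_n-1)/(n-1)$. Differentiating $zG(z)$ twice at $b$, we find
\[
\frac1{1-\tau}=\E[\xi^{(b)}+1]=\frac{y(y+1)}2,
\qquad
\frac w{n-1}=\frac{\E[\xi^{(b)}(\xi^{(b)}+1)]}{\E[\xi^{(b)}+1]}=\frac32(y^2-1).
\]
The first equation gives $2y+1=\sqrt{(9-\tau)/(1-\tau)}$. Since $(3+\tau)^2-(1-\tau)(9-\tau)=16\tau$, the second becomes
\[
\frac w{n-1}=\frac{3\big(3+\tau-\sqrt{(1-\tau)(9-\tau)}\big)}{4(1-\tau)}=\frac1{S(\tau)} .
\]
Finally $\tau\sim K_n/n$ and $1-\tau\sim1-K_n/n$, whence $w\sim n/S(K_n/n)$.
\end{proof}

\end{document}
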